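\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}

\newcommand{\w}{\omega}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\mc}{\mathcal}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\LCCN}{\textup{\textbf{LCCN}}}
\newcommand{\NRD}{\textup{\textbf{NRD}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{prob}{Problem}

\begin{document}
\title{Large cardinals and collectionwise normality in locally compact spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh used a supercompact cardinal to obtain a model in which every locally compact normal space is collectionwise normal. We prove that large cardinals are necessary: Balogh's conclusion implies that there is an inner model with a measurable cardinal, indeed with one of high Mitchell order. It also refutes the Continuum Hypothesis. Both results come from general methods for turning first countable normal spaces into locally compact normal spaces without making them collectionwise normal.
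\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Math.\ Subj.\ Class.\ Primary 54A35, 54D15, 54D45, 03E35; Secondary 03E55, 03E50, 54E30.}
\footnotetext{Key words and phrases: locally compact, normal, collectionwise normal, Moore space, measurable cardinal, non-reflecting stationary set, Continuum Hypothesis.}}

\section{Introduction}

Most proofs that a normal space is paracompact begin by separating a discrete family of closed sets. How much separation comes from normality alone has been studied above all in two classes, the first countable spaces and the locally compact spaces. All spaces in this paper are Hausdorff.

\begin{defn}
A family $\{F_i:i\in I\}$ is \textbf{separated} if there are pairwise disjoint open sets $U_i\supseteq F_i$. A set is separated if the family of its singletons is. A space is \textbf{collectionwise normal} if every discrete family of closed sets is separated, and \textbf{collectionwise Hausdorff} if every closed discrete set is separated.
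\end{defn}

In the first countable case the need for large cardinals has been known for over forty years. By work of Nyikos and Kunen (see \cite{Ny}), it is consistent relative to a strongly compact cardinal that normal first countable spaces are collectionwise normal. In the other direction there is Fleissner's theorem:

\begin{prop}[\cite{F1,F2}]\label{fleissner}
If CH holds, or if there is no inner model with a measurable cardinal, then there is a normal Moore space which is not collectionwise normal.
\end{prop}

For locally compact spaces, the corresponding assertion is:

\medskip
\noindent\LCCN\quad Every locally compact normal space is collectionwise normal.
\medskip

Substantial fragments of \LCCN\ need no large cardinals. Watson \cite{W} proved from $V=L$ that locally compact normal spaces are collectionwise Hausdorff. Tall \cite{T1} added $\aleph_2$ random reals to $L$ to make locally compact perfectly normal spaces collectionwise normal. Larson and Tall \cite{LT} made the latter spaces paracompact, starting from a supercompact cardinal, and Dow and Tall \cite{DT2} then eliminated that cardinal. In \cite{DT1}, Dow and Tall obtained Watson's conclusion in a model of MM$(S)[S]$, used it to characterize paracompactness, and examined which of their results survive without large cardinals. The full assertion is known to be consistent through Balogh's theorem:

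\begin{prop}[\cite{B}]\label{balogh}
Adjoin supercompact many Cohen or random reals. In the resulting model \LCCN\ holds, and every locally compact, countably paracompact space is expandable.
\end{prop}

Here \emph{expandable} means that each locally finite family has a locally finite open expansion. Whether the consistency of \LCCN\ requires large cardinals is an old question; see Tall's problem list \cite{T2}. The standard counterexamples give no information about it. A $Q$-set yields one, and Daniels and Gruenhage \cite{DG} constructed a collectionwise Hausdorff one from $\diamondsuit^*$, but small forcing destroys both hypotheses. We answer the question by proving the locally compact counterpart of Proposition \ref{fleissner}.

\begin{thm}\label{main}
Assume either of the following:
\begin{enumerate}
\item[(1)] there is no inner model with a measurable cardinal $\kappa$ of Mitchell order at least $\kappa^{++}$;
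\item[(2)] CH.
\end{enumerate}
Then there is a locally compact, locally countable, normal, countably paracompact, collectionwise Hausdorff space which is not collectionwise normal.
\end{thm}

Normal expandable spaces are collectionwise normal, so we have:

\begin{cor}
Each of the two conclusions of Balogh's theorem implies that CH fails and that there is an inner model with a measurable cardinal. This is so even when they are restricted to locally countable spaces.
\end{cor}

The results of Watson and Tall show where Theorem \ref{main} must stop. Under (1), the space cannot in general be made perfectly normal, and it cannot in general be made to fail collectionwise Hausdorffness.

We do not construct the failure of collectionwise normality inside a locally compact space. We take it from a first countable space $Y$, and build a locally compact space which maps onto $Y$ and separates no more than $Y$ does. Section 3 does this for an arbitrary normal first countable $Y$, using a guessing principle at a cardinal larger than $|Y|$. Section 4 deduces case (1) of the theorem. Section 5 gives a ZFC version for certain spaces of size at most $\cc$, and Section 6 applies it to obtain case (2).

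The technique of adding limit points by recursion is that of Ostaszewski \cite{O}, Juh\'asz, Kunen and Rudin \cite{JKR}, and van Douwen \cite{vD}. Closest to Section 3 is the work of Good \cite{Go}, who carried it out along a non-reflecting stationary set to get a locally compact Dowker space from the absence of inner models with measurable cardinals. Our contribution is to perform these constructions over a given space $Y$, in such a way that separations can be transferred between $Y$ and the new space in both directions.

\section{Refining a first countable topology}

We first collect some standard facts; see \cite{E} for background.

\begin{lem}\label{facts}
\begin{enumerate}
\item[(a)] Two disjoint closed sets are separated if each is covered by countably many open sets whose closures miss the other.
\item[(b)] In a normal space, a separated discrete family of closed sets has a discrete open expansion.
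\item[(c)] Let $\{F_i:i\in I\}$ be a discrete family of closed sets in a normal space. Suppose $F_i=\bigcup_{n<\w}F_{i,n}$, where the $F_{i,n}$ are closed and $\{F_{i,n}:i\in I\}$ is separated for each $n$. Then $\{F_i:i\in I\}$ is separated.
\item[(d)] A normal space is countably paracompact if and only if, for each decreasing sequence of closed sets $A_k$ with empty intersection, there are open sets $G_k\supseteq A_k$ with empty intersection.
\end{enumerate}
\end{lem}

For (c), use (b) and normality to get discrete open families $\{V_{i,n}:i\in I\}$ with $F_{i,n}\subseteq V_{i,n}$ and $\overline{V_{i,n}}\cap F_j=\emptyset$ for $j\ne i$. Then take
\[
U_i=\bigcup_{n<\w}\Big(V_{i,n}\setminus\bigcup\{\overline{V_{j,m}}:m\le n,\ j\ne i\}\Big).
\]

Both of our constructions get local compactness from the next lemma, which isolates the recursion used in \cite{JKR,vD}.

\begin{lem}\label{refine}
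Let $(X,\sigma)$ be a first countable space, let $\prec$ well-order $X$, and let $X_0\subseteq X$. Suppose that for each $x\in X_0$ we are given a sequence $\langle a^x_n:n<\w\rangle$ of $\prec$-predecessors of $x$ which converges to $x$. Then there is a topology $\tau\supseteq\sigma$ in which each of these sequences still converges to its point $x$, and in which every point has a countable local base of countable compact open sets.
\end{lem}

\begin{proof}
For each $x$ fix a decreasing open local base $\langle V_n(x):n<\w\rangle$ for $\sigma$, with $V_0(x)=X$. When $x\in X_0$ we may, by repeating terms, assume that $a^x_n\in V_n(x)$ for all $n$. Choose $k(x,n)$ with $V_{k(x,n)}(a^x_n)\subseteq V_n(x)$. By recursion along $\prec$, let $K_m(x)=\{x\}$ if $x\notin X_0$, and otherwise let
\[
K_m(x)=\{x\}\cup\bigcup_{n\ge m}K_{k(x,n)}(a^x_n).
\]
By induction, the sets $K_m(x)$ are countable, they decrease with $m$, and $K_m(x)\subseteq V_m(x)$. Also by induction, each $z\in K_m(x)$ has some $K_k(z)\subseteq K_m(x)$. Hence these sets form open local bases for a topology $\tau\supseteq\sigma$, which is therefore Hausdorff. If $x\in X_0$, every $\tau$-neighbourhood of $x$ includes all but finitely many of the sets $K_{k(x,n)}(a^x_n)$. So $a^x_n\to x$, and one more induction shows that each $K_m(x)$ is compact.
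\end{proof}

\section{Locally compact pre-images of first countable spaces}

For a regular uncountable cardinal $\lambda$, we shall use the following combination of non-reflection and diamond.

\medskip
\noindent$\NRD(\lambda)$\quad There is a stationary $E\subseteq\{\delta<\lambda:\cf\delta=\w\}$ such that $\diamondsuit(E)$ holds, and $E\cap\gamma$ is non-stationary in $\gamma$ for each $\gamma<\lambda$ of uncountable cofinality.
\medskip

\begin{thm}\label{transfer}
Assume $\NRD(\lambda)$. Let $Y$ be a non-empty normal first countable space with $|Y|<\lambda$. Then there are a locally compact, locally countable, normal, collectionwise Hausdorff space $X$ and a continuous surjection $\pi:X\to Y$ such that:
\begin{enumerate}
\item[(a)] a discrete family $\{F_i:i\in I\}$ of closed subsets of $Y$ is separated in $Y$ if and only if $\{\pi^{-1}(F_i):i\in I\}$ is separated in $X$;
\item[(b)] if $Y$ is countably paracompact, so is $X$.
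\end{enumerate}
In particular, if $Y$ is not collectionwise normal, then neither is $X$.
\end{thm}

The underlying set of $X$ will be $\lambda$, and \emph{bounded} will mean bounded in $\lambda$. We shall arrange that bounded subspaces are metrizable, while above some bound a closed set is governed by a closed subset of $Y$.

Let $E$ witness $\NRD(\lambda)$. Since $|Y|<\lambda$, routine coding turns a $\diamondsuit(E)$-sequence into points $y_\delta\in Y$ and sets $A^\delta_k\subseteq\delta$, for $\delta\in E$ and $k<\w$, with this property:
\begin{itemize}
\item[$(\ast)$] for every $y\in Y$ and every sequence $\langle A_k:k<\w\rangle$ of subsets of $\lambda$, there are stationarily many $\delta\in E$ such that $y_\delta=y$ and $A^\delta_k=A_k\cap\delta$ for all $k$.
\end{itemize}
Put $\pi(\delta)=y_\delta$ for $\delta\in E$, and define $\pi$ arbitrarily on $\lambda\setminus E$. By $(\ast)$, every fibre $\pi^{-1}(y)$ is unbounded.

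Let $\sigma$ be the topology on $\lambda$ generated by the order topology, the sets $\pi^{-1}(V)$ with $V$ open in $Y$, and the singletons $\{\alpha\}$ with $\alpha\notin E$. It is Hausdorff. It is first countable because $Y$ is and because the members of $E$ have countable cofinality.

For each $y\in Y$ fix a decreasing open local base $\langle V_n(y):n<\w\rangle$. Let
\[
X_0=\{\delta\in E: A^\delta_k\cap\pi^{-1}(V_n(y_\delta))\text{ is cofinal in $\delta$ for all }k,n<\w\}.
\]
For $\delta\in X_0$ choose an increasing sequence $\langle a^\delta_n:n<\w\rangle$, cofinal in $\delta$, such that $\pi(a^\delta_n)\in V_n(y_\delta)$ for all $n$ and each $A^\delta_k$ contains infinitely many of its terms. This sequence converges to $\delta$ in $\sigma$. Let $X$ be $\lambda$ with the topology given by Lemma \ref{refine}, applied to the usual ordering.

Then $X$ is locally compact and locally countable, and $\pi$ is continuous. Ordinals outside $E$ are isolated, and every interval $[0,\gamma]$ is clopen.

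\begin{lem}\label{bounded}
Every bounded subspace of $X$ is metrizable.
\end{lem}

\begin{proof}
Countable subspaces are regular and second countable, hence metrizable. So it is enough to show, by induction on $\gamma<\lambda$, that the open set $[0,\gamma)$ has a partition into countable open sets. Observe that such a partition induces one on every open subset of $[0,\gamma)$.

If $\gamma=\beta+1$, take a countable compact open $K$ with $\beta\in K\subseteq[0,\beta]$. The remainder $[0,\beta]\setminus K$ is an open subset of $[0,\beta)$, to which the inductive hypothesis applies.

If $\gamma$ is a limit, choose a closed cofinal $c\subseteq\gamma$ with $0\in c$ and $c\cap E=\emptyset$. For uncountable $\cf\gamma$ this is possible by non-reflection. For $\cf\gamma=\w$, use $0$ and an $\w$-sequence of successor ordinals. The intervals $[\beta,\beta')$ between consecutive members of $c$ partition $[0,\gamma)$. They are open, since each such $\beta$ is isolated, and the inductive hypothesis applies to each of them.
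\end{proof}

\begin{defn}
For $A\subseteq X$, let
\[
A^\sharp=\{y\in Y: A\cap\pi^{-1}(V)\text{ is unbounded for every neighbourhood $V$ of }y\}.
\]
\end{defn}

\begin{lem}\label{sharp}
\begin{enumerate}
\item[(a)] $A^\sharp$ is closed in $Y$, and $A\setminus\pi^{-1}(A^\sharp)$ is bounded.
\item[(b)] If $A\cup B=X$, then $A^\sharp\cup B^\sharp=Y$.
\item[(c)] If $A_k$ is closed in $X$ for each $k<\w$, then $\bigcap_k A_k^\sharp\subseteq\pi\big(\bigcap_k A_k\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) An open $V$ with $A\cap\pi^{-1}(V)$ bounded is disjoint from $A^\sharp$, so $A^\sharp$ is closed. For each $y\notin A^\sharp$ the set $A\cap\pi^{-1}(y)$ is bounded. There are fewer than $\lambda$ such points $y$, and $\lambda$ is regular.

(b) Each fibre is unbounded, so it has unbounded intersection with $A$ or with $B$.

(c) Let $y\in\bigcap_k A_k^\sharp$. The set $C$ of those $\delta$ such that $A_k\cap\pi^{-1}(V_n(y))\cap\delta$ is cofinal in $\delta$ for all $k$ and $n$ includes a club. By $(\ast)$ there is $\delta\in C\cap E$ with $y_\delta=y$ and $A^\delta_k=A_k\cap\delta$ for all $k$. Then $\delta\in X_0$, so $\delta$ is the limit of a sequence which has infinitely many terms in each $A_k$. Thus $\delta\in\bigcap_kA_k$, and $\pi(\delta)=y$.
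\end{proof}

Repeating terms, we may apply (c) to finitely many closed sets as well.

\begin{proof}[Proof of Theorem \ref{transfer}]
\emph{Normality.} Let $A$ and $B$ be disjoint closed subsets of $X$. By Lemma \ref{sharp}, $A^\sharp$ and $B^\sharp$ are disjoint closed subsets of $Y$, so they have disjoint open neighbourhoods $U$ and $V$. By the same lemma, there is $\gamma<\lambda$ such that
\[
A\setminus[0,\gamma]\subseteq\pi^{-1}(U)\quad\text{and}\quad B\setminus[0,\gamma]\subseteq\pi^{-1}(V).
\]
This separates $A$ from $B$ outside the clopen set $[0,\gamma]$. Inside it they are separated by Lemma \ref{bounded}.

\emph{Collectionwise Hausdorffness.} By Lemma \ref{bounded}, it suffices to show that every closed discrete set $D$ is bounded. If $D$ is unbounded, then so is $D\cap\pi^{-1}(y)$ for some $y$. Split this set into two disjoint unbounded pieces $A$ and $B$. Both are closed, and $y\in A^\sharp\cap B^\sharp$, contrary to Lemma \ref{sharp}(c).

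\emph{Clause (a).} A separation in $Y$ pulls back to one in $X$. Conversely, suppose that $U_i\supseteq\pi^{-1}(F_i)$ are pairwise disjoint open sets. Put $N_i=X\setminus U_i$ and $O_i=Y\setminus N_i^\sharp$. Then $O_i$ is open. By Lemma \ref{sharp}(c), $N_i^\sharp\subseteq\pi(N_i)$, and $\pi(N_i)$ misses $F_i$. Hence $F_i\subseteq O_i$. If $i\ne j$, then $N_i\cup N_j=X$, so $O_i\cap O_j=\emptyset$ by Lemma \ref{sharp}(b).

\emph{Clause (b).} Let $\langle A_k:k<\w\rangle$ be a decreasing sequence of closed subsets of $X$ with empty intersection. The closed sets $A_k^\sharp$ also decrease, and they have empty intersection by Lemma \ref{sharp}(c). Take open $O_k\supseteq A_k^\sharp$ with empty intersection. Take $\gamma<\lambda$ bounding every $A_k\setminus\pi^{-1}(A_k^\sharp)$. In the metrizable clopen set $[0,\gamma]$, take open $H_k\supseteq A_k\cap[0,\gamma]$ with empty intersection. The open sets $H_k\cup(\pi^{-1}(O_k)\setminus[0,\gamma])$ are as required in Lemma \ref{facts}(d).

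Finally, the pre-image under $\pi$ of a discrete family of closed sets is a discrete family of closed sets. So the last assertion follows from (a).
\end{proof}

\section{Large cardinals are necessary}

The size of $\lambda$ in Theorem \ref{transfer} is at our disposal, and the absence of large cardinals supplies arbitrarily large $\lambda$ of the right kind. Indeed, $\square_\mu$ implies that every stationary subset of $\mu^+$ has a stationary subset which does not reflect (see \cite{CFM}). Shelah \cite{Sh} proved that if $\mu$ is uncountable and $2^\mu=\mu^+$, then $\diamondsuit(E)$ holds for every stationary $E\subseteq\{\delta<\mu^+:\cf\delta\ne\cf\mu\}$. Together these give:

\begin{lem}\label{nrd}
If $\cf\mu>\w$, $2^\mu=\mu^+$, and $\square_\mu$ holds, then $\NRD(\mu^+)$ holds.
\end{lem}

We need Fleissner's theorem in the form in which he proved it, from his axiom HYP.

\begin{prop}[\cite{F2}]\label{hyp}
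Let $\kappa$ be a singular strong limit cardinal of countable cofinality with $2^\kappa=\kappa^+$. Suppose that some stationary subset of $\{\delta<\kappa^+:\cf\delta=\w\}$ does not reflect. Then there is a normal non-metrizable Moore space.
\end{prop}

\begin{thm}\label{squares}
Suppose that $2^\mu=\mu^+$ and $\square_\mu$ hold for every singular strong limit cardinal $\mu$. Then there is a space as in Theorem \ref{main}.
\end{thm}

\begin{proof}
Proposition \ref{hyp} applies at $\kappa=\beth_\w$ and gives a normal non-metrizable Moore space $Y$. This space is first countable. It is perfectly normal, hence countably paracompact. By Bing's metrization theorem \cite{Bi}, it is not collectionwise normal. Choose a strong limit cardinal $\mu>|Y|+\aleph_1$ of cofinality $\w_1$. Lemma \ref{nrd} gives $\NRD(\mu^+)$, and Theorem \ref{transfer} gives the space.
\end{proof}

The hypothesis of Theorem \ref{squares} is hard to violate:

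\begin{prop}\label{core}
Let $\mu$ be a singular strong limit cardinal.
\begin{enumerate}
\item[(a)] \textup{(Gitik \cite{Gi})} If $2^\mu>\mu^+$, there is an inner model with a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.
\item[(b)] \textup{(Steel \cite{St})} If $\square_\mu$ fails, then the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}, case (1)]
Determinacy in $L(\mathbb R)$ yields an inner model with a Woodin cardinal (see \cite{KW}). Such a model has measurable cardinals $\kappa$ of Mitchell order at least $\kappa^{++}$. So under (1) the conclusions of both parts of Proposition \ref{core} are false, and Theorem \ref{squares} applies.
\end{proof}

Two further consequences are worth recording. The first combines Theorem \ref{squares} with Proposition \ref{core}(b), and the second is immediate from Theorem \ref{transfer}.

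\begin{cor}
\LCCN\ together with the Singular Cardinals Hypothesis implies that the Axiom of Determinacy holds in $L(\mathbb R)$.
\end{cor}

\begin{cor}\label{implies}
\LCCN\ together with $\NRD(\lambda)$ implies that every normal first countable space of size less than $\lambda$ is collectionwise normal.
\end{cor}

\section{Spaces of size at most continuum}

CH alone does not provide $\NRD(\lambda)$ for any $\lambda>\aleph_1$. For case (2) we therefore replace guessing by an enumeration in the style of van Douwen \cite{vD}. This works in ZFC, provided that $Y$ has enough Cantor sets.

\begin{defn}
A space has the \textbf{Cantor property} if each of its closed subsets either includes a copy of the Cantor set or is a countable union of closed discrete sets.
\end{defn}

\begin{thm}\label{zfc}
Let $Y$ be a first countable, perfectly normal, collectionwise Hausdorff space with the Cantor property, and suppose $|Y|\le\cc$. Then $Y$ has a finer topology which is locally compact, locally countable, normal, countably paracompact and collectionwise Hausdorff. Moreover, a discrete family of closed subsets of $Y$ which is separated in the finer topology is separated in $Y$.
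\end{thm}

\begin{proof}
Bars will denote closure in $Y$. Well-order $Y$ in type $|Y|$. Call a sequence $P=\langle P_k:k<\w\rangle$ of countable subsets of $Y$ a \emph{task} if $\bigcap_k\overline{P_k}$ includes a Cantor set. There are at most $\cc$ tasks.

If $P$ is a task, then $|Y|=\cc$. As $\cf\cc>\w$, there are $\cc$ points of $\bigcap_k\overline{P_k}$ which come after every member of $\bigcup_kP_k$. By recursion, assign to each task $P$ one of these points, $x_P$, using distinct points for distinct tasks. Choose a sequence in $\bigcup_kP_k$ which converges to $x_P$ and has infinitely many terms in each $P_k$. Let $X$ be the set $Y$ with the finer topology given by Lemma \ref{refine}.

\medskip
\noindent\textbf{Claim.} \emph{If the sets $A_k$, $k<\w$, are closed in $X$ and have empty intersection, then $\bigcap_k\overline{A_k}$ is a countable union of closed discrete subsets of $Y$.}
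\medskip

Otherwise $\bigcap_k\overline{A_k}$ includes a Cantor set $C$. Since $C$ is separable and $Y$ is first countable, there are countable $P_k\subseteq A_k$ with $C\subseteq\overline{P_k}$. These form a task $P$, and $x_P\in\bigcap_kA_k$. This proves the Claim, which applies to finitely many sets as well.

\emph{Normality.} Let $A$ and $B$ be disjoint and closed in $X$. Write $\overline A\cap\overline B=\bigcup_mS_m$, with each $S_m$ closed discrete in $Y$. Then
\[
A\subseteq(Y\setminus\overline B)\cup\bigcup_m(A\cap S_m).
\]
By perfect normality, $Y\setminus\overline B$ is a countable union of open subsets of $Y$ whose closures miss $B$. By Lemma \ref{facts}(b), the points of $A\cap S_m$ have a discrete family of open neighbourhoods in $Y$. Shrink these to compact open neighbourhoods in $X$ which miss $B$. Their union is clopen in $X$, includes $A\cap S_m$, and misses $B$. The same argument works with $A$ and $B$ interchanged, so Lemma \ref{facts}(a) applies.

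\emph{Collectionwise Hausdorffness.} Let $D$ be closed discrete in $X$. If $\overline D$ included a Cantor set, there would be a task $P$ with every $P_k\subseteq D$. Then $x_P$ would be an accumulation point of $D$ in $X$, which is impossible. So $D$ is a countable union of closed discrete subsets of $Y$. Each of these is separated in $Y$, hence in $X$. Now apply Lemma \ref{facts}(c) in $X$.

\emph{Countable paracompactness.} Let $\langle A_k:k<\w\rangle$ be a decreasing sequence of closed subsets of $X$ with empty intersection. Write $\bigcap_k\overline{A_k}=\bigcup_mS_m$ as in the Claim. Closed subsets of $Y$ are $G_\delta$'s, so there are open $O_k\supseteq\overline{A_k}$ with $\bigcap_kO_k=\bigcap_k\overline{A_k}$. The sets
\[
G_k=O_k\setminus\bigcup_{m\le k}(S_m\setminus A_k)
\]
are open, and $A_k\subseteq G_k$. A point of $S_m$ lies outside $A_k$, and so outside $G_k$, for all large $k$. Hence $\bigcap_kG_k=\emptyset$.

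\emph{Transfer of separations.} Let $\{F_i:i\in I\}$ be a discrete family of closed subsets of $Y$, separated by open subsets $U_i$ of $X$. By the Claim, $T_i=F_i\cap\overline{X\setminus U_i}$ is a union $\bigcup_mT_{i,m}$ of closed discrete subsets of $Y$. For each $m$ the set $\bigcup_iT_{i,m}$ is closed discrete in $Y$, so $\{T_{i,m}:i\in I\}$ is separated in $Y$. Each $F_i\setminus T_i$ is an $F_\sigma$ in $Y$, and these sets are separated in $Y$ by the $Y$-interiors of the $U_i$. By Lemma \ref{facts}(c), $\{F_i:i\in I\}$ is separated in $Y$.
\end{proof}

\section{The example from CH}

Case (2) of Theorem \ref{main} follows from Theorem \ref{zfc} and:

\begin{prop}\label{chspace}
CH implies that there is a first countable, perfectly normal, collectionwise Hausdorff space of size $\cc$ which has the Cantor property and is not collectionwise normal.
\end{prop}

The space is a version of Fleissner's CH example \cite{F1,F2}, which in turn uses Navy's entwined sequences \cite{Na}, and the ideas of this section are theirs. We need more of its properties than Proposition \ref{fleissner} states, so we give a complete proof.

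Let $\Sigma$ be the set of finite strictly increasing sequences of countable ordinals. Let $\Sigma_n$ consist of those of length $n$, and $\Sigma^\beta$ of those with all entries below $\beta$. Let $F$ be the set of strictly increasing functions from $\w$ to $\w_1$, and put $[u]=\{f\in F:u\subseteq f\}$ for $u\in\Sigma$.

By CH, list the countable subsets of $\Sigma$ as $\{Z_\xi:\xi<\w_1\}$. For $\alpha<\w_1$ fix a surjection $e_\alpha:\w\to\alpha+1$. For $s\in\Sigma_n$ and $p=(i,j)\in n\times n$, put
\[
W_p(s)=Z_{e_{s(i)}(j)},\qquad \mc W(s)=\{W_p(s):p\in n\times n\}.
\]
If $s\subseteq t$, then $\mc W(s)\subseteq\mc W(t)$. If $f\in F$ and $\xi\le f(i)$, then $Z_\xi\in\mc W(f\res n)$ for all large $n$.

Fix distinct $r_\alpha\in2^\w$ for $\alpha<\w_1$. For each $\gamma<\w_1$ choose $\nu_\gamma:\gamma\to\w$ such that, for distinct $\alpha,\beta<\gamma$, the reals $r_\alpha$ and $r_\beta$ differ below $\max\{\nu_\gamma(\alpha),\nu_\gamma(\beta)\}$. To do so, list $\gamma$ in type at most $\w$, and let each ordinal take care of the finitely many listed before it.

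For $n\ge1$, let $Q_n$ be the set of pairs $(s,t)\in\Sigma_n\times\Sigma_n$ such that:
\begin{enumerate}
\item[(Q1)] $s(0)<t(0)<s(1)<t(1)<\dots<s(n-1)<t(n-1)$;
\item[(Q2)] $r_{s(0)}\res n=r_{t(0)}\res n$;
\item[(Q3)] whenever $m<n$, $W\in\mc W(s)$, $W'\in\mc W(t)$ and $W\cap\Sigma^{s(m)}=W'\cap\Sigma^{s(m)}$, we have $s\res m\in W$ if and only if $t\res m\in W'$.
\end{enumerate}
Put $Q=\bigcup_nQ_n$ and $Y=F\cup Q$. For non-empty $u\in\Sigma$ let
\[
B(u)=[u]\cup\{(s,t)\in Q:u\subseteq s\text{ or }u\subseteq t\}.
\]
The points of $Q$ are isolated, and $\{B(f\res n):n\ge1\}$ is a local base at $f\in F$.

The space $Y$ is first countable and $T_1$, and $|Y|=\cc$. Each $Q_n$ is closed discrete, since it misses $B(u)$ when $|u|>n$. The set $F$ is closed. As a subspace it is a closed subset of the countable power of a discrete space, so it is completely metrizable.

Suppose $u$ and $v$ are incomparable under inclusion. Then any point of $B(u)\cap B(v)$ is a pair in $Q$, one of whose coordinates extends $u$ while the other extends $v$. By (Q1) and (Q2), it follows that:
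\begin{itemize}
\item[$(\dagger)$] if $u,v$ are incomparable, $u(0),v(0)<\gamma$, $|u|\ge\nu_\gamma(u(0))$ and $|v|\ge\nu_\gamma(v(0))$, then $B(u)\cap B(v)=\emptyset$.
\end{itemize}
In particular, $Y$ is Hausdorff.

\begin{lem}\label{partition}
Let $m\ge1$ and $Z\subseteq\Sigma_m$. There is $N:F\to\w\setminus m$ such that $B(f\res N(f))\cap B(g\res N(g))=\emptyset$ whenever $f\res m\in Z$ and $g\res m\notin Z$.
\end{lem}

\begin{proof}
Choose a club $C\subseteq\w_1$ such that, whenever $\beta<\delta\in C$, we have $Z\cap\Sigma^\beta=Z_\xi$ for some $\xi<\delta$. Write $\beta^+$ for the least member of $C$ above $\beta$. Call $f\in F$ \emph{wide} if $f(m)^+\le f(m+2)$. In that case $Z\cap\Sigma^{f(m)}\in\mc W(f\res n)$ for all large $n$. So we can choose $N(f)\ge m+3$ such that
\begin{enumerate}
\item[(i)] $N(f)\ge\nu_{f(m+1)^+}(f(0))$, and
\item[(ii)] if $f$ is wide, then $Z\cap\Sigma^{f(m)}\in\mc W(f\res N(f))$.
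\end{enumerate}

Suppose that $f\res m\ne g\res m$ and that the chosen neighbourhoods of $f$ and $g$ meet. We show that $f\res m\in Z$ if and only if $g\res m\in Z$. By symmetry we may assume there is $(s,t)\in Q$ with $f\res N(f)\subseteq s$ and $g\res N(g)\subseteq t$. Then
\[
f(m)<g(m)<f(m+1)<g(m+1)<f(m+2)<g(m+2).
\]
If $f$ is not wide, $C$ misses the interval $(f(m),f(m+2)]$. If $g$ is not wide, $C$ misses $(g(m),g(m+2)]$. In either case $f(m+1)^+=g(m+1)^+$, and then (i) and $(\dagger)$ make the neighbourhoods disjoint. So both are wide.

By (ii), $W=Z\cap\Sigma^{f(m)}$ belongs to $\mc W(s)$, and $W'=Z\cap\Sigma^{g(m)}$ belongs to $\mc W(t)$. These sets agree on $\Sigma^{s(m)}$. By (Q3), $f\res m\in W$ if and only if $g\res m\in W'$. Since $f\res m\in\Sigma^{f(m)}$ and $g\res m\in\Sigma^{g(m)}$, this is what we wanted.
\end{proof}

\begin{lem}
$Y$ is perfectly normal.
\end{lem}

\begin{proof}
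Let $H$ and $K$ be disjoint closed sets. For $m\ge1$, apply Lemma \ref{partition} to $Z=\{u\in\Sigma_m:B(u)\cap K=\emptyset\}$, and let
\[
U_m=\bigcup\{B(f\res N(f)):f\res m\in Z\}.
\]
Then $U_m$ misses $K$, so its closure misses $K\cap Q$. Each $g\in K\cap F$ has $g\res m\notin Z$, and therefore has a neighbourhood missing $U_m$. Thus $\overline{U_m}\cap K=\emptyset$. The sets $U_m$ cover $H\cap F$, while $H\cap Q$ is an open set whose closure is included in $H$. By symmetry and Lemma \ref{facts}(a), $Y$ is normal.

Finally, an open set $O$ is the union of the closed sets $O\cap Q_m$ and $\{f\in F:B(f\res m)\subseteq O\}$, for $m\ge1$.
\end{proof}

\begin{lem}
$Y$ has the Cantor property and is collectionwise Hausdorff.
\end{lem}

\begin{proof}
For $m\ge1$, call $D\subseteq F$ \emph{$m$-thin} if the map $f\mapsto f\res m$ is one-to-one on $D$. Such a set is closed discrete, and we claim that it is separated. Join distinct $f,g\in D$ by an edge if $B(f\res(m+1))$ meets $B(g\res(m+1))$. By (Q1), this implies $g\res m\in\Sigma^{f(m)}$. Hence each $f$ has only countably many neighbours, and the components of the graph are countable. For each component choose $\gamma$ above the first entries of all its members, and give each member $f$ the neighbourhood $B(f\res n)$ with $n=\max\{m+1,\nu_\gamma(f(0))\}$. These neighbourhoods are disjoint within a component by $(\dagger)$, and across components by the definition of the graph.

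Now let $H$ be a closed set which includes no Cantor set. Then $H\cap F$ is scattered, as it is completely metrizable. For $f\in H\cap F$, choose $m(f)\ge1$ so that every other point of $H\cap[f\res m(f)]$ has smaller Cantor--Bendixson rank in $H\cap F$ than $f$ does. The set $\{f\in H\cap F:m(f)=m\}$ is $m$-thin. Together with the sets $H\cap Q_n$, these sets express $H$ as a countable union of separated closed discrete sets. This gives the Cantor property. If $H$ is itself closed discrete, Lemma \ref{facts}(c) shows that it is separated.
\end{proof}

\begin{lem}
The discrete family of closed sets $\{[\langle\alpha\rangle]:\alpha<\w_1\}$ is not separated.
\end{lem}

\begin{proof}
Suppose that $U_\alpha\supseteq[\langle\alpha\rangle]$ are pairwise disjoint open sets. Call $u\in\Sigma$ \emph{$0$-good} if $u\ne\emptyset$ and $B(u)\subseteq U_{u(0)}$. Call it \emph{$(k+1)$-good} if uncountably many of its immediate extensions in $\Sigma$ are $k$-good.

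If $u$ is $k$-good for no $k$, the same is true of all but countably many of its immediate extensions. So if $\emptyset$ were $k$-good for no $k$, we could construct $f\in F$ with no $0$-good initial segment. That is impossible, because $U_{f(0)}$ is a neighbourhood of $f$. Fix $n\ge1$ such that $\emptyset$ is $n$-good.

We choose $s_a\in\Sigma_n$, for $a<\w$, one coordinate at a time. We require that:
\begin{itemize}
\item the ordinals $s_a(i)$ increase with the lexicographic order of $(i,a)$;
\item $s_a\res i$ is $(n-i)$-good for each $i\le n$;
\item $r_{s_a(0)}\res n$ does not depend on $a$.
\end{itemize}
This is possible because each step offers uncountably many choices and follows only countably many earlier steps. For the third requirement, use the finiteness of $2^n$.

If $a<b$, then $(s_a,s_b)$ satisfies (Q1) and (Q2). It is not in $Q$, for otherwise it would lie in $B(s_a)\cap B(s_b)\subseteq U_{s_a(0)}\cap U_{s_b(0)}$. So (Q3) fails. That is, there are $m<n$, $p,q\in n\times n$ and $\varepsilon\in\{0,1\}$ such that:
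\begin{enumerate}
\item[(i)] $W_p(s_a)$ and $W_q(s_b)$ agree on $\Sigma^{s_a(m)}$;
\item[(ii)] the statement $s_a\res m\in W_p(s_a)$ has truth value $\varepsilon$;
\item[(iii)] the statement $s_b\res m\in W_q(s_b)$ has truth value $1-\varepsilon$.
\end{enumerate}
By Ramsey's theorem there are $a<b<c$ such that the same $(m,p,q,\varepsilon)$ serves all three pairs. Apply (i) to $(b,c)$, $(a,c)$ and $(a,b)$ in turn. It shows that the sets
\[
W_p(s_b),\quad W_q(s_c),\quad W_p(s_a),\quad W_q(s_b)
\]
all agree on $\Sigma^{s_a(m)}$, and $s_b\res m$ belongs to $\Sigma^{s_a(m)}$. But (ii) for $(b,c)$ and (iii) for $(a,b)$ say that $s_b\res m$ lies in exactly one of $W_p(s_b)$ and $W_q(s_b)$. This is a contradiction.
\end{proof}

This completes the proofs of Proposition \ref{chspace} and Theorem \ref{main}.

\section{Problems}

Our lower bound is far below Balogh's supercompact cardinal, and we have not determined the exact consistency strength of \LCCN. A natural next step would be to remove the combinatorial hypothesis from Corollary \ref{implies}.

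\begin{prob}
Does \LCCN\ imply in ZFC that every normal Moore space is metrizable?
\end{prob}

The Daniels--Gruenhage space from $\diamondsuit^*$ is perfectly normal. We do not claim this for the space obtained here from CH.

\begin{prob}
Does CH imply that there is a locally compact, perfectly normal space which is not collectionwise normal?
\end{prob}

\end{document}
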